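\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Separating Cantor sets and rigid boundaries of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 2$ we construct a hyperbolic group $G$ with property
(T) whose boundary has dimension $n$, is separated by a Cantor set, and
has no homeomorphisms other than the elements of $G$. It follows that
no hyperbolic group with this boundary splits, or even has a
codimension one subgroup. We also give rigid examples with property FA
in which the Cantor set is the limit set of a free subgroup. This
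strengthens a theorem of Delzant and Papasoglu.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a one-ended hyperbolic group. We say that $G$ \emph{splits}
if it is a non-trivial amalgamated product or an HNN extension, that
is, if it does not have property FA. A subgroup $H$ has
\emph{codimension one} if the quotient of the Cayley graph by $H$ has at
least two ends. Edge groups of splittings are the basic examples. The
limit set of a quasi-convex codimension one subgroup separates the
boundary $\bd G$, and one would like to know when a separating subset
of $\bd G$ comes from a splitting.

Bowditch \cite{B1} showed that, unless $\bd G$ is a circle, $G$ splits
over a two-ended subgroup exactly when $\bd G$ has a local cut point.
Bensaid, Genevois and Tessera \cite{BGT} recently showed that such a
splitting exists as soon as $G$ is coarsely separated by sets of
subexponential growth. Cantor sets behave differently. For each $n$,
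Delzant and Papasoglu \cite{DP} constructed a hyperbolic group that
does not split, although its boundary has dimension at least $n$ and is
separated by a Cantor set. They used the walls of Wise \cite{W} in
small cancellation quotients of free products, a method later taken
further by Martin and Steenbock \cite{MS}.

The theorem of \cite{DP} concerns one group with the given boundary.
It leaves open that a Cantor set separating a boundary of large
dimension forces a splitting of a finite index subgroup, or of some
other group with the same boundary. It also leaves open that such a set
forces a codimension one subgroup. Indeed the groups of \cite{DP} have
one, so by \cite{NR} they do not have property (T).

To control all groups with a given boundary we use a notion of Kapovich
and Kleiner \cite{KK}: $G$ is \emph{topologically rigid} if
$G\to\mathrm{Homeo}(\bd G)$ is an isomorphism. They constructed rigid
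groups with 2-dimensional boundary and showed that there are none in
lower dimension. See \cite{HL} for recent work on limit sets of
Kleinian groups. We know of no earlier topologically rigid hyperbolic
group with boundary of higher dimension, or with property (T).

The purpose of this paper is to exclude all the possibilities above.
For every $n\geq2$ we construct a torsion-free, topologically rigid
hyperbolic group with property (T) whose boundary has dimension exactly
$n$ and is separated by a Cantor set (Theorem \ref{main}). Every
hyperbolic group with the same boundary then has property (T). We also
construct topologically rigid groups with property FA for which, as in
\cite{DP}, the Cantor set is the limit set of a quasi-convex free
subgroup of codimension one (Theorem \ref{free}). Non residually finite
hyperbolic groups have recently been found \cite{OAI,ST}. Using one of
them, we can arrange that each group of either family is the
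\emph{only} torsion-free hyperbolic group with its boundary. These two
preprints are needed only for part (2) of Corollary \ref{cor}.

Our groups are polygonal complexes of groups, and their hyperbolicity
comes from the combination theorem of Martin and Osajda
\cite{Ma,MO}. The idea of deriving rigidity from a pattern of spheres
in the boundary is due to Kapovich and Kleiner. We obtain (T) in the
usual way, by making $G$ a quotient of a Kazhdan group (compare
\cite{BO}). The passage from a non residually finite group to one
without finite quotients goes back to \cite{KW}, and our proof of
property FA is modelled on \cite{Pr} and \cite{DP}.

\section{Preliminaries}

We write $\Lambda W$ for the limit set of a subset $W$. A
non-elementary hyperbolic group acts on its boundary as a minimal
convergence group, properly and cocompactly on distinct triples. If
$H,K$ are quasi-convex subgroups then
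$\Lambda H\cap\Lambda K=\Lambda(H\cap K)$ \cite{GMRS}.

Hyperbolic manifolds are closed and connected. An element of the
fundamental group $A$ of such a manifold is \emph{primitive} if it
generates a maximal cyclic subgroup. Primitive elements with distinct
translation lengths generate a malnormal family of subgroups of $A$. A
\emph{cycle} in a graph is an embedded circle, possibly of length 1 or 2.

The first lemma will allow us to recognize manifold subgroups in the
boundary.

\begin{Lem}\label{spheres}
Let $n\geq2$ and let $G$ be a hyperbolic group with a finite
classifying complex $Z$ of dimension $n+1$. Suppose that the
$(n+1)$-cells of $Z$ lie in pairwise disjoint subcomplexes $M_i$, each
a triangulated hyperbolic $(n+1)$-manifold whose fundamental group
embeds quasi-convexly in $G$. Then $\dim\bd G=n$, and the subsets of
$\bd G$ homeomorphic to $S^n$ are exactly the limit sets of the lifts
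of the $M_i$ to $\tilde Z$.
\end{Lem}
\begin{proof}
By Bestvina and Mess \cite{BM}, $\dim\bd G=\mathrm{cd}\,G-1=n$, and for
a suitable Rips complex $R$ the space $R\cup\bd G$ is a compact
absolute retract in which $\bd G$ is a Z-set. The limit sets of the
lifts are clearly $n$-spheres.

Let $\Sigma\subset\bd G$ be any $n$-sphere. Its inclusion extends to a
map $D^{n+1}\to R\cup\bd G$ taking the interior into $R$. An
equivariant homotopy equivalence $R\to\tilde Z$ is a proper homotopy
equivalence and a quasi-isometry. Composing, we get a proper map
$f:\R^{n+1}\to\tilde Z$ whose image has limit set $\Sigma$. We use
$\Z/2$ coefficients. The connecting isomorphisms identify
$$f^*:H^{n+1}_c(\tilde Z)\to H_c^{n+1}(\R^{n+1})$$
with the restriction $\check H^n(\bd G)\to\check H^n(\Sigma)$, which is
onto since $\dim \bd G=n$. So there is an $(n+1)$-simplex $\sigma$, in
some lift $N$, whose dual cocycle satisfies $f^*[\sigma^*]\neq0$.

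If $\tau$ is an $n$-simplex of $N$, the coboundary of $\tau^*$ in
$\tilde Z$ is the sum of the duals of the two $(n+1)$-simplices of $N$
containing $\tau$. Hence $f^*[\sigma^*]\neq0$ for every
$(n+1)$-simplex $\sigma$ of $N$, and the image of $f$ meets all of
them. Thus $\Lambda N\subset\Sigma$, and $\Lambda N=\Sigma$ by
invariance of domain.
\end{proof}

We will need a triangle complex that retains property (T) when a few
faces are removed. The proof combines standard arguments on random
Cayley graphs, from \cite{GHSSV} for the girth and \cite{AR} for the
spectrum.

\begin{Lem}\label{complex}
For every $r$ there is a finite triangle complex $Y$ with three
vertices $v_1,v_2,v_3$, in which each edge joins two different
vertices, and there are $r$ edge-disjoint triangles of $Y$, such that:
\begin{enumerate}
\item the links of $Y$ have girth at least $8$;
\item if $Y_0$ is obtained by removing the interiors of these
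triangles, then the links of $Y_0$ are connected and have no cut
vertex, and $\pi_1(Y_0)$ has property (T).
\end{enumerate}
\end{Lem}
\begin{proof}
Let $p$ be a large prime, $H=GL_2(\mathbb F_p)$ and
$d=\lceil(\log p)^2\rceil$. Choose $s_1,t_1,\dots,s_d,t_d\in H$
uniformly and independently. For $h\in H$ take an edge $e_i(h)$ from
$v_i$ to $v_{i+1}$ (indices mod 3), and attach triangles along
$$e_1(h)\,e_2(hs_j)\,e_3(hs_jt_j),\qquad h\in H,\ 1\leq j\leq d .$$
Each link is the bipartite graph on $H\sqcup H$ joining $h$ to $hg_j$,
where $g_j$ is $s_j$, $t_j$ or $s_jt_j$. In each case $g_1,\dots,g_d$
are uniform and independent.

A cycle of length at most 6 gives a relation $w(g_1,\dots,g_d)=1$,
where $w$ is one of $O(d^6)$ non-trivial reduced words of length at
most 6. Replacing inverses by adjugates turns $w$ into a matrix of
integer polynomials of degree at most 6. This matrix is not scalar,
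since $SL_2(\Z)$ contains free groups of every finite rank. Up to
renaming letters there are boundedly many words, so it remains
non-scalar modulo all large $p$. By the Schwartz--Zippel lemma, $w=1$
has probability $O(1/p)$. So (1) holds with probability tending to 1.

Let $\rho$ be the regular representation of $H$ on functions of sum
zero. The $\rho(g_j)$ are independent unitary matrices of mean zero.
The matrix Hoeffding inequality \cite[Theorem 1.3]{Tr}, applied to
their Hermitian dilations, gives
$$\mathbb P\Big(\big\|\sum_j\rho(g_j)\big\|\geq d/8\Big)
\leq 2p^4e^{-d/512}\longrightarrow0 .$$
So we may fix $Y$ satisfying (1), with $d>10$ and $|H|>3r$, such that
the second largest adjacency eigenvalue of each link is at most $d/8$.

There are $d|H|$ triangles and each shares an edge with fewer than $3d$
others, so we can pick $r$ edge-disjoint ones. Removing them deletes a
matching from each link. The degrees are then at least $d-1$ and the
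second eigenvalue is at most $d/8+1<(d-1)/4$. By the min-max principle
the second smallest eigenvalue $\lambda_1$ of the normalized Laplacian
exceeds $3/4$. In particular the links are connected.

If $x$ were a cut vertex of a link, the component $W$ of its complement
with least volume would have at most $|W|$ outgoing edges and volume at
least $(d-1)|W|$. This would give $\lambda_1\leq 2/(d-1)$, which is
false. Finally, by (1) the universal cover of $Y_0$ is a CAT(0)
simplicial complex. Its links are connected with $\lambda_1>1/2$, so
$\pi_1(Y_0)$ has (T) by the criterion of \.Zuk and
Ballmann--\'Swi\c{a}tkowski \cite{Zu,BS}.
\end{proof}

\begin{Def}
Let $P$ be a torsion-free group. A \emph{$P$-labelled graph} is a
finite graph $\Theta$ with an element of $P$ on each oriented edge,
opposite orientations having inverse labels. Its \emph{derived graph}
$\hat\Theta$ has vertex set $P\times V(\Theta)$, and an edge from
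$(g,x)$ to $(gf,y)$ for each $g\in P$ and each edge from $x$ to $y$
with label $f$. Given non-trivial elements $c_x\in P$,
$x\in V(\Theta)$, we denote by $L(\Theta,c)$ the graph obtained from
$\hat\Theta$ by identifying $(g,x)$ with $(gc_x,x)$ for all $g,x$.
\end{Def}

No edges are identified, so $P$ acts freely on the edges of
$L(\Theta,c)$. The vertices over $x$ are the cosets
$g\langle c_x\rangle$.

\begin{Lem}\label{pingpong}
Let $P$ be a torsion-free hyperbolic group and let $A$ be a
quasi-convex subgroup which is the fundamental group of a hyperbolic
manifold of dimension at least $3$. Let $\Theta$ be a $P$-labelled
graph and $\ell\geq1$. There are sets $C_x$, $x\in V(\Theta)$, of
primitive elements of $A$, each with unbounded translation lengths,
such that for any choice of $c_x\in C_x$ the map
$\hat\Theta\to L(\Theta,c)$ induces a bijection between the cycles of
length at most $\ell$.
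\end{Lem}
\begin{proof}
Let $F\ni1$ be the finite set of labels of paths of length at most
$\ell$ in $\Theta$. As $\Lambda A$ is uncountable, we can choose points
$p_x,q_x\in\Lambda A$ with trivial stabilizers in $P$, all in different
$P$-orbits. Choose open sets $U_x\supset\{p_x,q_x\}$ in $\bd P$ so
small that the sets $fU_x$, for $f\in F$ and $x\in V(\Theta)$, are
pairwise disjoint and miss some point $z$.

Fixed pairs of elements of $A$ are dense in
$\Lambda A\times\Lambda A$. So there are primitive $g_j\in A$ with
distinct axes converging to the geodesic $p_xq_x$. By discreteness
their translation lengths tend to infinity. For any integers
$k_j\neq0$, the sequences $g_j^{k_j}$ and $g_j^{-k_j}$ accumulate only
at $p_x,q_x$. The convergence property gives, for large $j$,
$$g_j^k(\bd P-U_x)\subset U_x\quad\text{for all }k\neq0 .$$
Let $C_x$ consist of these $g_j$, and pick $c_x\in C_x$. Consider a
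product
$$w=f_1c_{x_1}^{k_1}\cdots f_rc_{x_r}^{k_r},\qquad
r\geq1,\ k_j\neq0,\ f_j\in F,$$
where $f_j\neq1$ whenever $j>1$ and $x_{j-1}=x_j$. Applying the factors
successively to $z$ we find $wz\in f_1U_{x_1}$, so $w\neq1$.

The case $r=1$ shows that distinct vertices of $\hat\Theta$ at distance
at most $\ell$ are not identified. So cycles of length at most $\ell$
map to cycles. Conversely, take a cycle of length at most $\ell$ in
$L(\Theta,c)$. Suppose that at exactly $r\geq1$ of its vertices the two
consecutive edges fail to meet in $\hat\Theta$. These vertices cut the
cycle into paths of $\hat\Theta$ with labels $f_1,\dots,f_r$, and we
obtain a relation $w=1$. If $r>1$ none of the paths is closed, so the
condition on the $f_j$ holds. This is a contradiction.
\end{proof}

\section{Polygonal complexes of hyperbolic groups}

Let $m=3$ or $m=8$. Let $Y$ be a finite connected complex whose faces
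are $m$-gons, such that no edge is a loop and every edge lies in a
face. Suppose that for each vertex $v$ we are given a torsion-free
hyperbolic group $P_v$ with $\dim\bd P_v\geq1$, a finite classifying
complex $Z_v$ for $P_v$, a $P_v$-labelling of the link $\Theta_v$, and
non-trivial elements $c_x\in P_v$ for the vertices $x$ of $\Theta_v$.
Put $L_v=L(\Theta_v,c)$. We assume:
\begin{itemize}
\item[(A)] The stabilizers in $P_v$ of two distinct vertices of $L_v$
intersect trivially.
\item[(B)] $L_v$ has girth at least 8 if $m=3$, and at least 4 if $m=8$.
\end{itemize}

We build a complex $Z$ as follows. Attach each $Z_v$ to the 1-skeleton
of $Y$, identifying its base vertex with $v$, and represent elements of
$P_v$ by edge loops. For an edge $e$ with ends $x,y$ attach a 2-cell
along $c_xec_y^{-1}e^{-1}$; this adds an annulus. For a face with
boundary $e_1\cdots e_m$ attach a 2-cell along
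$e_1f_1e_2f_2\cdots e_mf_m$, where $f_j$ is the label of the corner
from $e_j$ to $e_{j+1}$. Let $G=\pi_1(Z)$. We give $\tilde Z$ a proper
$G$-invariant length metric.

Then $G$ is the fundamental group of a complex of groups over $Y$, with
vertex groups $P_v$, infinite cyclic edge groups and trivial face
groups. The labels give the twisting elements. These are subject to no
condition, since $Y$ has dimension 2 and the face groups are trivial.
The link of the local development at $v$ is $L_v$.

Make each face a regular hyperbolic $m$-gon with angle $\theta$, where
$\theta=\pi/4$ if $m=3$ and $\theta=\pi/2$ if $m=8$. By (B) the link
condition holds. So the complex of groups is developable, and its
universal cover $X$ is CAT($-1$)
\cite[Theorem III.$\mathcal C$.4.17]{BH}. The group $G$ acts on $X$
with quotient $Y$, with the given stabilizers, and with vertex links
$L_v$. We write $G_\sigma$ for the stabilizer of a cell $\sigma$ of $X$.

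\begin{Thm}\label{general}
The group $G$ is torsion-free and hyperbolic, $Z$ is a classifying
complex for $G$, and the vertex groups are quasi-convex. Moreover:
\begin{enumerate}
\item For distinct vertices $v,w$ of $X$, the group $G_v\cap G_w$ is
$G_e$ if $v,w$ span an edge $e$, and is trivial otherwise.
\item Every cycle of length at most $m$ in the $1$-skeleton of $X$ is
the boundary of a face.
\item $\tilde Z$ is coarsely separated by a quasi-isometrically
embedded tree, whose limit set is a Cantor set separating $\bd G$.
\item If $m=8$, this Cantor set is the limit set of a quasi-convex free
subgroup of codimension one.
\end{enumerate}
\end{Thm}
\begin{proof}
The preimage of $Z_v$ in $\tilde Z$ is a union of copies of
$\tilde Z_v$, and the preimage of an open annulus is a union of strips
$\R\times(0,1)$. Collapsing the former to vertices and the latter to
edges gives an equivariant, coarsely Lipschitz map
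$\pi:\tilde Z\to X$. Over each open cell, $\pi$ is a product with
contractible fibre. Filtering by the preimages of the skeleta, we see
that $\pi$ is a homology isomorphism. So $\tilde Z$ is contractible and
$G$ is torsion-free.

The fixed set of a non-trivial element of $G$ is convex. It contains no
interior point of a face and, by (A), no two adjacent edges. So it is
empty, a vertex or an edge. This proves (1).

A cycle of length $k\leq m$ bounds a reduced disc diagram, say with
$N\geq1$ faces, each of area $a=m(\pi-\theta)-2\pi>0$. The total angle
is at least $2\pi$ at interior vertices and at least $\theta$ at
boundary vertices. Gauss--Bonnet gives
$2\pi+Na\leq k(\pi-\theta)\leq2\pi+a$. Hence $N=1$, which proves (2).

If $m=3$, then $X$ is a systolic simplicial complex. If $m=8$, its
faces are embedded and no two share a path of length 2, so it is a
$C'(1/6)$ complex. Martin and Osajda \cite[Theorems B and C]{MO} prove
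the following for a cocompact action without inversions on a hyperbolic
complex of either kind. Suppose that the cell stabilizers are
hyperbolic, that the inclusions between them are quasi-convex, and that
there is a bound on the distance between two vertices fixed by a common
infinite subgroup. Then the group is hyperbolic and the cell
stabilizers are quasi-convex. By (1) this applies to $G$.

We now construct the tree. A \emph{segment} will mean a geodesic in a
face joining the midpoints of two sides, which are required to be
opposite if $m=8$.

\begin{Lem}\label{track}
There is a quasi-isometrically embedded tree $T\subset X$ which is a
union of segments, such that every face that meets $T$ meets it in
exactly one segment.
\end{Lem}
\begin{proof}
We define a map from an abstract tree to $X$, so that at each vertex,
mapped to the midpoint of an edge $e$, there is exactly one segment in
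each face containing $e$. Any two segments in a face intersect. So it
is enough to show that the map is injective and is a quasi-isometric
embedding.

If $m=8$ the rule determines the map once a first midpoint is chosen.
Two segments with a common endpoint make an angle $\pi$ there. So
reduced paths map to local geodesics, and the map is an isometric
embedding. Its image is the usual wall.

If $m=3$ we use the metric in which the faces are equilateral Euclidean
triangles. It is CAT(0) and bi-Lipschitz to the previous one. Take as
root the midpoint of an edge $e_0$, and fix an endpoint of $e_0$. In
each triangle containing $e_0$, take the segment cutting off this
endpoint. Suppose that a segment arrives at the midpoint of an edge
$vw$, cutting off $v$. We continue it, in every other triangle
containing $vw$, by the segment from this midpoint that cuts off $w$.

The incoming segment makes an angle $\pi$ with each continuation, so
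paths from the root are geodesics. Two different continuations make an
angle $2\pi/3$, and so do two segments at the root. Hence every reduced
path is a geodesic, or consists of two geodesics of lengths $s,t$
meeting at angle $2\pi/3$. In the second case the CAT(0) inequality
shows that its endpoints are at distance at least
$$\sqrt{s^2+st+t^2}\geq\tfrac{\sqrt3}{2}(s+t).$$
So the map is a bi-Lipschitz embedding.
\end{proof}

Let $\hat T=\pi^{-1}(T)$. It is obtained from $T$ by replacing each
vertex by the core line of a strip, along which the arcs lying over the
adjacent segments are attached periodically. So $\hat T$ is a tree of
bounded valence, without leaves, in which every point is at bounded
distance from a branch point. Its boundary is a Cantor set.

\begin{Lem}\label{qi}
The tree $\hat T$ is quasi-isometrically embedded in $\tilde Z$.
\end{Lem}
\begin{proof}
By (A) and (1), distinct edges of $X$ have stabilizers with trivial
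intersection. So representatives of the conjugacy classes of edge
groups form a malnormal family of quasi-convex subgroups, and $G$ is
hyperbolic relative to them \cite[Theorem 7.11]{B2}. We use the
following case of Osin's lemma on isolated components
\cite[Lemma 2.27]{Os}. Suppose that the peripheral edges of a closed
path in the relative Cayley graph lie in pairwise distinct cosets. Then
the sum of the ordinary word lengths of their labels is at most a
constant times the length of the path.

Take two points of $\hat T$ at distance $D$ in $\tilde Z$. The path
joining them in $\hat T$ consists of at most $N$ arcs and of intervals
$I_1,I_2,\dots$ in at most $N+1$ distinct core lines. By Lemma
\ref{track}, and since $\pi$ is coarsely Lipschitz, we may take
$N=O(D+1)$. The core lines correspond bijectively to the peripheral
cosets, and each is uniformly close to its coset. Replace each $I_j$ by
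one peripheral edge, replace each arc by a bounded word in the
generators, and close up by a word of length $O(D+1)$. Since cyclic
subgroups are undistorted, Osin's lemma gives $\sum|I_j|=O(D+1)$. So
the path has length $O(D+1)$.
\end{proof}

Thus $\Lambda\hat T$ is a Cantor set. Each face of $X$ has either no
side or two sides meeting $T$, so the edges meeting $T$ form a
$\Z/2$-cocycle. It is the coboundary of a function $u:X^{(0)}\to\Z/2$.
Accordingly $\tilde Z-\hat T$ is the disjoint union of two open sets
$W_0,W_1$, with $\pi^{-1}(v)\subset W_{u(v)}$ for every vertex $v$.

Let $\xi\in\bd G-\Lambda\hat T$. Geodesics between points of $\tilde Z$
close enough to $\xi$ miss $\hat T$, so all these points lie in the
same $W_i$. This defines a locally constant function
$\bd G-\Lambda\hat T\to\Z/2$. It equals $u(v)$ on
$\Lambda G_v-\Lambda\hat T$, which is non-empty because
$\dim\Lambda G_v\geq1$. So it takes both values, and $\Lambda\hat T$
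separates $\bd G$. It follows also that both $W_0$ and $W_1$ contain
points arbitrarily far from $\hat T$. This proves (3).

If $m=8$, two translates of $T$ with a common vertex coincide. So the
stabilizer of $T$ acts cocompactly, and freely, on $\hat T$. Let $H$ be
its subgroup of index at most 2 preserving $W_0$ and $W_1$. Then $H$ is
free and quasi-convex, and $\Lambda H=\Lambda\hat T$. The compact set
$\hat T/H$ separates $\tilde Z/H$ into two unbounded parts, so $H$ has
codimension one.
\end{proof}

\section{The examples}

In the next two theorems $n\geq2$, and $B$ is any non-trivial
torsion-free hyperbolic group with a finite classifying complex $Z_B$
of dimension at most $n$. For instance one may take $B=\Z$.

\begin{Thm}\label{main}
There is a torsion-free one-ended hyperbolic group $G$, containing $B$
as a quasi-convex subgroup, such that
\begin{itemize}
\item $\dim\bd G=n$;
\item $\bd G$ is separated by a Cantor set, the limit set of a
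quasi-isometrically embedded tree that coarsely separates $G$;
\item $G$ has property (T);
\item $G$ is topologically rigid.
\end{itemize}
If $B$ is not residually finite, $G$ can be chosen to have no proper
subgroup of finite index.
\end{Thm}
\begin{proof}
Let $M$ be a hyperbolic $(n+1)$-manifold, $A=\pi_1(M)$ and $P=A*B$,
with classifying complex $M\vee Z_B$. Let $S=S_A\cup S_B$, where
$S_A,S_B$ are finite generating sets of $A,B$ not containing 1. We
write $|\cdot|$ for word length in $S$. Fix $b\in B-\{1\}$. If $B$ is
not residually finite, take $b$ in every finite index subgroup of $B$.

\medskip\noindent\emph{The labels.}
Take $Y$ and $Y_0$ from Lemma \ref{complex} with $r=3|S|$, and put a
copy of $P$ at each vertex. Index the $r$ removed triangles by the
pairs $(i,s)$ with $i\in\{1,2,3\}$ and $s\in S$. Label the corner at
$v_i$ of the triangle $(i,s)$ by $s$, and all other corners of $Y$ by 1.

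We enlarge $Y$ to a complex $Y^+$ by adding a new triangle along every
path $e_1e_2e_3$, where $e_i$ is an edge from $v_i$ to $v_{i+1}$.
Enumerate the corners of the new triangles, and label the $j$-th one by
$u_jbu_j^{-1}$, where $u_j\in A$ and $|u_j|=8j$. Let $\Theta_i^+$ be
the link of $v_i$ in $Y^+$.

We claim that $\hat\Theta_i^+$ has girth at least 8. A cycle of length
at most 7 must use new edges, since the links of $Y$ have girth at
least 8. So it gives a cyclic relation
$$b^{\pm1}h_1b^{\pm1}h_2\cdots b^{\pm1}h_k=1,$$
where each $h_l$ has the form $u_j^{-1}fu_{j'}$ with $|f|\leq6$. If
$f\notin A$, the normal form of $h_l$ begins and ends with non-trivial
elements of $A$. If $f\in A$, then $h_l$ is a non-trivial element of
$A$ unless $j=j'$ and $f=1$. In that case the two adjacent exponents of
$b$ are equal, for otherwise the cycle would cross an edge twice. So
the left side is conjugate to a non-trivial power of $b$ or to a
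cyclically reduced word of length at least 2 in $A*B$. This
contradiction proves the claim.

\medskip\noindent\emph{The edge groups.}
Let $Y'$ consist of the edges of $Y$ and the triangles of $Y^+$ whose
three labels lie in $A$, so that $Y_0\subset Y'\subset Y$. Its link
$\Theta_i$ at $v_i$ is a simple $A$-labelled graph. Let
$\hat\Theta_i\subset\hat\Theta_i^+$ be its derived graph over $A$.

The graph $\hat\Theta_i$ consists of copies of the link in $Y_0$,
indexed by $A$, together with pairwise disjoint further edges. Those
with label in $S_A$ join the copies as in the Cayley graph of $A$. This
Cayley graph has no separating edge, because $A$ is one-ended. Deleting
a vertex of $\hat\Theta_i$ leaves each copy connected and removes at
most one joining edge. So $\hat\Theta_i$ is connected and has no cut
vertex. By cocompactness there is $\ell\geq8$ such that, for each $i$,
any two adjacent edges of $\hat\Theta_i$ lie on a cycle of
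$\hat\Theta_i$ of length at most $\ell$.

Apply Lemma \ref{pingpong} to each $\Theta_i^+$ with this $\ell$. For
$c_x\in C_x$ put
$$\delta(x)=\min_{k\neq0}\ d_{\hat\Theta_i}\big((1,x),(c_x^k,x)\big).$$
This number is finite and tends to infinity with the translation length
of $c_x$. Choose the $c_x$ one after another so that, as $x$ runs over
the vertices of all three links, the translation lengths are pairwise
distinct and so are the numbers $\delta(x)$.

Condition (A) holds since the $c_x$ are primitive with distinct
translation lengths and $A$ is malnormal in $P$. Condition (B) follows
from the claim and Lemma \ref{pingpong}. Let $G$, $Z$ and $X$ be given
by Theorem \ref{general} for $Y^+$. Then $B$ is quasi-convex in $G$,
and part (3) of that theorem gives the Cantor set. Since $n\geq2$, the
$(n+1)$-cells of $Z$ lie in the three copies of $M$. So Lemma
\ref{spheres} applies, and $\dim\bd G=n$.

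\medskip\noindent\emph{Property (T) and finite quotients.}
The complex $Y_0$ is a subcomplex of $Z$ containing all edges of $Y$.
The triangle $(i,s)$ shows that the loop $s$ at $v_i$ is homotopic to a
loop in $Y_0$. Hence $\pi_1(Y_0)\to G$ is onto. So $G$ has property
(T), and it is one-ended by Stallings' theorem.

Suppose that $B$ is not residually finite. In a finite quotient of $G$
the three copies of $b$ become trivial, and so do the labels of the new
triangles. Hence all the loops $e_1e_2e_3$ become trivial. These loops
generate $\pi_1(Y_0)$, so the quotient is trivial.

\medskip\noindent\emph{Rigidity.}
Let $\Gamma$ be the graph whose vertices are the $n$-spheres in
$\bd G$, two of them being adjacent if they intersect. The group
$\mathrm{Homeo}(\bd G)$ acts on $\Gamma$. By Lemma \ref{spheres}, each
sphere is the limit set of a conjugate of $A$ in some $G_v$, and we say
that it lies at the vertex $v$ of $X$.

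Distinct conjugates of $A$ in $G_v$ intersect trivially, and for each
edge $e$ at $v$ exactly one of them contains $G_e$. By Theorem
\ref{general}(1), distinct conjugates of the three copies of $A$
therefore have distinct limit sets, and the edges of $\Gamma$
correspond bijectively to those of $X$. The two spheres corresponding
to an edge $e$ meet in the pair $\Lambda G_e$. The stabilizer of a
sphere is the corresponding conjugate of $A$.

The graph $\Gamma$ is connected. Indeed the preimage of $Y_0$ in
$\tilde Z$ is connected, as $\pi_1(Y_0)\to G$ is onto. It meets every
lift of a copy of $M$, and each of its edges joins two lifts whose
spheres intersect.

By the link of a vertex of $\Gamma$ we mean the subgraph spanned by its
neighbours. By Theorem \ref{general}(2), each triangle of $\Gamma$
comes from a face of $X$. A corner with label $f$ joins two edges
belonging to the same sphere exactly when $f\in A$. So the faces that
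give triangles of $\Gamma$ are those lying over $Y'$. The link of a
sphere lying over $v_i$ is thus $L_i=L(\Theta_i,c)$, with its natural
action of $A$.

\begin{Lem}\label{link}
If $\phi:L_i\to L_j$ is an isomorphism of graphs, then $i=j$ and $\phi$
is given by an element of $A$.
\end{Lem}
\begin{proof}
The graphs $L_i$ and $\hat\Theta_i$ have the same edges. Two distinct
edges at a vertex $y$ of $L_i$ meet at a vertex of $\hat\Theta_i$ over
$y$ if and only if they lie on a cycle of $L_i$ of length at most
$\ell$. This follows from the choice of $\ell$ and Lemma
\ref{pingpong}. So $\phi$ lifts to an isomorphism
$\hat\phi:\hat\Theta_i\to\hat\Theta_j$.

The number $\delta(x)$ is the least distance from a vertex $(a,x)$ to
another vertex with the same image in $L_i$. It is therefore preserved
by $\hat\phi$. As these numbers are pairwise distinct, $i=j$ and
$\hat\phi$ preserves the fibre over each vertex of $\Theta_i$. Since
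$\Theta_i$ is simple, $\hat\phi$ is a deck transformation of the
connected regular covering $\hat\Theta_i\to\Theta_i$.
\end{proof}

Let $h$ be a homeomorphism of $\bd G$ and let $\Sigma$ be a sphere. By
Lemma \ref{link}, $h\Sigma$ lies in the $G$-orbit of $\Sigma$, and
after composing $h$ with an element of $G$ we may assume that $h$ fixes
the vertex $\Sigma$ of $\Gamma$ and all its neighbours. Let $\Sigma'$
be a neighbour. The edge $\Sigma\Sigma'$ lies in a triangle of
$\Gamma$, so $h$ fixes an edge of the link of $\Sigma'$. As $A$ acts
freely on the edges of this link, Lemma \ref{link} shows that $h$ fixes
all the neighbours of $\Sigma'$. Since $\Gamma$ is connected, $h$
preserves every sphere.

Given $\xi\in\bd G$, choose $g_j\in G$ with $g_j\to\xi$ and
$g_j^{-1}\to\eta$ for some $\eta\in\bd G$. There are disjoint spheres,
so some sphere $\Sigma$ misses $\eta$. The spheres $g_j\Sigma$ converge
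to $\xi$ and are preserved by $h$, so $h(\xi)=\xi$. Thus
$G\to\mathrm{Homeo}(\bd G)$ is onto. It is injective because a
non-trivial element of $G$ fixes only two points.
\end{proof}

A group with property (T) has no codimension one subgroup \cite{NR}. We
now use the groups just constructed as vertex groups, to obtain rigid
examples that do have one.

\begin{Thm}\label{free}
There is a torsion-free one-ended hyperbolic group $G$, containing $B$
as a quasi-convex subgroup, such that
\begin{itemize}
\item $\dim\bd G=n$;
\item $\bd G$ is separated by a Cantor set, the limit set of a
quasi-convex free subgroup of codimension one;
\item $G$ does not split;
\item $G$ is topologically rigid.
\end{itemize}
If $B$ is not residually finite, $G$ can be chosen to have no proper
subgroup of finite index.
\end{Thm}
\begin{proof}
Let $P,Q$ be groups constructed as in Theorem \ref{main} from two
manifolds with non-isomorphic fundamental groups. These fundamental
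groups are the stabilizers of the $n$-spheres in
$\mathrm{Homeo}(\bd P)$ and $\mathrm{Homeo}(\bd Q)$. So $\bd P$ and
$\bd Q$ are not homeomorphic. Let $S_P,S_Q$ be finite generating sets
not containing 1.

Let $Y$ have a single edge $e$, with $P$ and $Q$ at its two endpoints.
For each pair $(s,t)\in S_P\times S_Q$ attach three octagons along
$(ee^{-1})^4$. Label their corners by elements $s^p$ at the first
vertex and $t^q$ at the second, using a different prime exponent for
each corner. Choose the primes successively, so that each new label $g$
has $|g|$ and $|g^2|$ greater than twice the length of every earlier
label in the same group. Then no non-empty cyclically reduced word of
length at most 3 in the labels is trivial, as one sees by considering
the latest label in it. So the two derived graphs have girth at least 4.

Apply Lemma \ref{pingpong} with $\ell=3$ to $P$ and the stabilizer $A$
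of a sphere $\Sigma\subset\bd P$. Choose the resulting element $c\in A$
with translation length greater than those of all the $c_x$ used to
construct $P$. The other spheres of $\bd P$ meet $\Sigma$ only in fixed
pairs of $A$-conjugates of the $c_x$. So $\Sigma$ is the only sphere
containing the fixed pair of $c$. An element of $P$ preserving this
pair therefore lies in $A$, hence in $\langle c\rangle$. Thus
$\langle c\rangle$ is malnormal in $P$. Choose an element of $Q$ in the
same way. Conditions (A) and (B) hold with $m=8$.

Let $G$ and $X$ be given by Theorem \ref{general}. Part (4) gives the
free subgroup and Lemma \ref{spheres} gives $\dim\bd G=n$. The group
$G$ is generated by $P$ and $Q$, so it has no non-trivial finite
quotient if they have none.

Suppose that $G$ acts on a tree, without inversions and without a fixed
point. By property (T), $P$ and $Q$ have non-empty fixed subtrees, and
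these are disjoint. Let $I$ be the shortest arc between them. Some
$s\in S_P$ moves the first edge of $I$, and some $t\in S_Q$ moves the
last. There is at most one prime $p$ for which $s^p$ fixes the first
edge, and at most one prime $q$ for which $t^q$ fixes the last. So one
of the three octagons of the pair $(s,t)$ gives a relation
$g_1g_2\cdots g_8=1$ whose factors alternately fix the two ends of $I$,
each moving the edge of $I$ at that end. The arcs
$I,\,g_1I,\,g_1g_2I,\dots,g_1\cdots g_8I$ then follow one another
without backtracking. This is absurd, since the last one is $I$. So $G$
does not split, and in particular it is one-ended.

It remains to prove rigidity. By Lemma \ref{spheres}, each $n$-sphere
of $\bd G$ lies in $\Lambda G_v$ for a unique vertex $v$ of $X$. The
intersection graph of the spheres consists of one copy of the graph
$\Gamma$ of $P$ or $Q$ for each vertex of $X$ and, by the choice of
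$c$, exactly one further edge for each edge of $X$. Every edge of
$\Gamma$ lies in a triangle. The further edges do not, since $X$ has no
cycles of length at most 3. So the copies of $\Gamma$ are the
components of the union of all triangles. By minimality, $\Lambda G_v$
is the closure of the union of the spheres in the corresponding copy.

Hence a homeomorphism $h$ of $\bd G$ permutes the sets $\Lambda G_v$.
By Theorem \ref{general}(1) it induces an automorphism of the
1-skeleton of $X$, which preserves the two orbits of vertices. As $P$
and $Q$ are topologically rigid, after composing with an element of $G$
we may assume that $h$ is the identity on some $\Lambda G_v$.

Then $h$ fixes every edge at $v$, since an edge $e$ is determined by
the pair $\Lambda G_e$. Let $w$ be a neighbour of $v$ and let $\sigma$
be an octagon containing $vw$. By Theorem \ref{general}(2),
$h(\bd\sigma)$ bounds an octagon. It has the same two edges at $v$ as
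$\sigma$, so it equals $\sigma$ by (B). Thus $h$ fixes two edges at
$w$. On $\Lambda G_w$ it acts as an element of $G_w$, and this element
is trivial by (A). By induction $h$ is the identity on every
$\Lambda G_w$. These sets have dense union, so $h$ is the identity.
\end{proof}

\begin{Cor}\label{cor}
Let $n\geq2$.
\begin{enumerate}
\item Let $G$ be as in Theorem \ref{main}. Every hyperbolic group whose
boundary is homeomorphic to $\bd G$ has property (T). In particular it
has no codimension one subgroup, and none of its finite index subgroups
splits.
\item The group $G$ in Theorem \ref{main}, and also in Theorem
\ref{free}, can be chosen so that every hyperbolic group with boundary
homeomorphic to $\bd G$ maps onto $G$ with finite kernel. No such group
splits, and the only torsion-free one is $G$.
\end{enumerate}
\end{Cor}
\begin{proof}
If $\bd G'$ is homeomorphic to $\bd G$, we get a homomorphism
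$G'\to\mathrm{Homeo}(\bd G)=G$ with finite kernel. Its image acts
cocompactly on distinct triples, where $G$ acts properly, so it has
finite index in $G$. Property (T) passes to finite index subgroups and
to extensions with finite kernel. This gives (1).

For (2), take as $B$ the group of Sandhu and Thom \cite{ST}, whose
construction builds on \cite{OAI}. It is a torsion-free hyperbolic
group with a finite 2-dimensional classifying complex, and it is not
sofic, hence not residually finite. Then $G$ can be chosen with no
proper finite index subgroup, so $G'\to G$ is onto. Finally, property
FA passes to extensions with finite kernel.
\end{proof}

\begin{Rem}
The bound $n\geq2$ is optimal, since there is no topologically rigid
non-elementary hyperbolic group with boundary of dimension at most 1
\cite{KK}. Varying $M$ in Theorem \ref{main} gives infinitely many
pairwise non-homeomorphic boundaries for each $n$. The use of a non
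residually finite group cannot be avoided in Corollary \ref{cor}(2). If
all hyperbolic groups were residually finite, quasi-convex subgroups
would be separable \cite{AGM}, and the group of Theorem \ref{free}
would have a finite index subgroup that splits \cite{Sc}.
\end{Rem}

\begin{Rem}
By \cite{BL}, the group of Theorem \ref{main} has asymptotic dimension
$n+1$. It is coarsely separated by a quasi-isometrically embedded tree,
and yet no finitely generated group quasi-isometric to it splits. This
strengthens the closing remark of \cite{DP}.
\end{Rem}

\end{document}
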